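\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{\partial}
\newcommand{\Or}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\tr}{\operatorname{tr}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{assumption}[equation]{Assumption}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

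\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\begin{abstract}
There are two complete proofs that a closed orientable $3$-orbifold
without bad suborbifolds has a geometric decomposition. One deforms
hyperbolic cone manifolds, and the other carries Ricci flow with surgery
over to orbifolds. We give a short proof that does neither. Its main
step constructs a finite manifold cover of a small orbifold directly, by
prescribing the traces of the meridians in an
$\SL(2,\C)$-representation. The theorem then follows from the
equivariant geometrization of manifolds and the hyperbolization theorem
for Haken orbifolds.
\end{abstract}

\title[Geometrization of orbifolds via finite covers]{Geometrization of
Three-Dimensional Orbifolds via Finite Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction} \label{sect1}

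\subsection{Orbifolds and geometrization}
Thurston conjectured that closed $3$-manifolds, and more generally
closed $3$-orbifolds, can be cut into locally homogeneous pieces
\cite{ThBull}. For manifolds this was proved by Thurston in the Haken
case and by Perelman in general \cite{P1,P2}. The orbifold statement is
the following.

\begin{theorem} \label{main}
A closed connected orientable $3$-orbifold with no bad embedded
$2$-dimensional suborbifold has a geometric decomposition.
\end{theorem}

The first proof followed a program of Thurston; see \cite{BMP,BP,CHK}.
Topological splittings reduce the theorem to three cases: manifolds,
Haken orbifolds, and {\em small} orbifolds with nonempty singular locus.
(Roughly speaking, an orbifold is small if it has no essential closed
$2$-suborbifold.) The first case is Perelman's theorem. The second is
Thurston's hyperbolization theorem, whose proof extends from Haken
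manifolds to Haken orbifolds \cite[Chapter 8]{BP}. The third case needs
new methods, and is the Main Theorem of Boileau-Leeb-Porti \cite{BLP}.
They prove it by deforming hyperbolic cone manifolds and analyzing all
of the ways in which these can degenerate.

Kleiner-Lott \cite{KL} gave a second proof, by extending the whole of
Perelman's argument to orbifolds. This includes a classification of
locally collapsed $3$-orbifolds, which was also obtained by Faessler
\cite{Faessler}.

\subsection{Discussion of the proof}
An orbifold is {\em very good} if it is the quotient of a manifold by a
finite group. For such an orbifold, geometrization is a question about
manifolds, answered by Meeks-Scott \cite{MS} and Dinkelbach-Leeb
\cite{DL}. As pointed out at the end of \cite[Section 10]{KL}, this did
not lead to a proof of Theorem \ref{main}, because the manifold cover
was only known to exist as a consequence of that theorem. We remove the
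circularity for small orbifolds.

\begin{theorem} \label{traces}
Let $\cQ$ be a small $3$-orbifold which is not a closed Seifert
orbifold. Assign a complex number $x_e$ to each edge $e$ of its singular
locus $\Sigma$. Then there is a representation
$\pi_1(|\cQ|-\Sigma) \to \SL(2,\C)$ in which the meridian of each edge
$e$ has trace $x_e$. In particular, $\cQ$ is very good.
\end{theorem}

The reason is simple. Apart from elementary cases, the complement of
$\Sigma$ is a hyperbolic manifold, so an open set of trace vectors is
realized. Join a point of this set to $x=(x_e)$ by a complex line.
Solving the equations at the generic point of the line gives a
representation over $\C((z))$, in which the meridians have traces
$x_e+O(z)$. Each meridian then fixes a vertex of the Bruhat-Tits tree,
and smallness forces the entire group to fix a vertex. Hence the
representation is conjugate into $\SL(2,\C[[z]])$, and we can put $z=0$.
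If $x_e=-2\cos(\pi/n_e)$, where $n_e$ is the label of $e$, then
Selberg's lemma provides the manifold cover. No geometric structure is
followed along the line, so there is no degeneration to analyze.

To deduce Theorem \ref{main} we quote three deep results, which are
stated in Subsection \ref{quoted}:
\begin{itemize}
\item the geometrization of manifolds,
\item its compatibility with finite group actions on manifolds, and
\item the hyperbolization theorem for Haken orbifolds.
\end{itemize}
The first proof of Theorem \ref{main} also takes the first and third of
these as given. The second is proved in \cite{MS,DL} by working on
manifolds, independently of Theorem \ref{main}. None of the three
applies to a small orbifold that is not yet known to be covered by a
manifold.

In comparison with \cite{BLP}, we dispense with cone manifolds, their
compactness and collapsing theory, and the spherical uniformization
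theorem. In comparison with \cite{KL}, we use Ricci flow only through
the statements of theorems about manifolds, and need no comparison
geometry, surgery or collapsing theory for orbifolds. The proof in
\cite{KL} does keep one advantage, in that it does not rely on the Haken
case.

The tools in the proof of Theorem \ref{traces} are not new. The passage
from valuations to trees to surfaces is due to Culler-Shalen \cite{CS}.
Its use to show that peripheral trace maps of small manifolds are finite
and surjective is well known; see for example the closing remarks of
\cite{AV}. Hyperbolizing the complement of the singular locus is the
first step of Thurston's program, and Subsections \ref{doubling} and
\ref{openset} give a version of that step; cf.\ \cite{BLP}. Character
varieties and Culler-Shalen theory also appear in \cite{BLP,BMP}, where
they help to control cone structures. What seems to be new is the
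observation that these tools alone produce the manifold cover.

\subsection{Organization of the paper}
Section \ref{sect2} fixes terminology and states the results that we
quote. Section \ref{sect3} proves a fixed point property for actions on
trees. Theorem \ref{traces} is proved in Section \ref{sect4}. Section
\ref{sect5} treats very good orbifolds, and Section \ref{sect6}
completes the proof of Theorem \ref{main}.

\section{Orbifold topology and geometry} \label{sect2}

In this section we collect background material. Our general reference is
\cite{BMP}. All $3$-orbifolds are smooth, compact and orientable, and
they are connected unless we say otherwise.

\subsection{Three-dimensional orbifolds}
The underlying space $|\Or|$ of a $3$-orbifold $\Or$ is a $3$-manifold.
The singular locus $\Sigma$ is a union of circles and a properly
embedded graph, whose interior vertices are trivalent. By a {\em vertex}
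we mean an interior vertex, and we count the circles among the
{\em edges}. Each edge $e$ has a label $n_e\ge 2$ and a meridian
$\mu_e\in\pi_1(|\Or|-\Sigma)$, defined up to conjugation and inversion.
The group $\pi_1(\Or)$ is obtained from $\pi_1(|\Or|-\Sigma)$ by adding
the relations $\mu_e^{n_e}=1$.

A {\em surface} in $\Or$ is a closed orientable surface
$F\subset\Int|\Or|$ that avoids the vertices and is transverse to
$\Sigma$. The points of $F\cap\Sigma$ are its {\em punctures}, and their
labels make it a $2$-orbifold. A connected surface is {\em bad} if it is
a sphere with exactly one puncture, or with exactly two punctures whose
labels differ. Otherwise it is spherical, Euclidean or hyperbolic. A
{\em turnover} is a sphere with three punctures.

A disk is {\em discal} if it has at most one puncture. A simple closed
curve in $F-\Sigma$ is {\em essential} if it bounds no discal disk in
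$F$. A sphere with at most three punctures has no essential curves. A
{\em compressing disk} for $F$ is an embedded discal disk $D$,
transverse to $\Sigma$ and avoiding the vertices, such that
$D\cap F=\D D$ is essential in $F$. A connected surface is
{\em incompressible} if it is Euclidean or hyperbolic and has no
compressing disk. The same term is used for components of $\D\Or$.

A {\em discal $3$-orbifold} is a ball whose singular locus is empty, an
unknotted arc, or the cone on three boundary points. We say that $\Or$
is {\em irreducible} if it contains no bad surface and each spherical
surface bounds a discal $3$-orbifold. It is {\em atoroidal} if each
incompressible Euclidean surface is boundary-parallel, i.e.\ cobounds a
product orbifold with a component of $\D\Or$.

\begin{definition}
Let $\cQ$ be an irreducible $3$-orbifold. It is {\em small} if each
component of $\D\cQ$ is a nonspherical turnover and each incompressible
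surface is boundary-parallel. It is {\em Haken} if each nonspherical
turnover in $\cQ$ is boundary-parallel and $\cQ$ contains an
incompressible surface that is not a turnover.
\end{definition}

An orbifold is {\em geometric} if its interior is the quotient of one of
the eight Thurston geometries by a discrete group of isometries. A
Seifert orbifold without bad suborbifolds is geometric
\cite[Proposition 2.13]{BMP}. A {\em $0$-surgery} removes two isomorphic
discal $3$-suborbifolds and identifies the new boundary components. As
in \cite{KL}, a closed orbifold has a {\em geometric decomposition} if
it is obtained by $0$-surgeries from a closed, possibly disconnected,
irreducible orbifold that can be split into geometric pieces along
finitely many disjoint incompressible Euclidean surfaces.

\subsection{Splittings and coverings}
The next theorem comes from Kneser-Haken finiteness. See
\cite{BS,Dunbar} and \cite[Chapter 3]{BMP}, or the summary in
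\cite[Section 2]{BLP}. Each splitting is along a finite, possibly empty,
family of disjoint surfaces.

\begin{theorem} \label{split}
\mbox{}
\begin{enumerate}
\item A closed $3$-orbifold without bad surfaces is obtained by
$0$-surgeries from a closed, possibly disconnected, irreducible
orbifold.
\item A closed irreducible $3$-orbifold splits along incompressible
Euclidean surfaces into irreducible atoroidal orbifolds.
\item An irreducible atoroidal $3$-orbifold, whose boundary components
are Euclidean and incompressible, splits along hyperbolic turnovers into
atoroidal orbifolds that are small or Haken.
\end{enumerate}
\end{theorem}

We use the equivariant sphere and loop theorems \cite{Dunwoody,MSY,MY}
in the following form; see \cite[Chapter 3]{BMP}.

\begin{theorem} \label{loop}
A manifold that is a finite regular cover of an irreducible $3$-orbifold
is irreducible. If a $3$-orbifold is covered by a manifold then its
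incompressible surfaces and incompressible boundary components are
$\pi_1$-injective.
\end{theorem}

\subsection{Geometrization results} \label{quoted}

\begin{theorem} \label{manifolds}
Let $M$ be a compact connected orientable irreducible $3$-manifold whose
boundary is a possibly empty union of tori. Let $G$ be a finite group
acting smoothly on $M$.
\begin{enumerate}
\item If each incompressible torus in $M$ is boundary-parallel then $M$
is Seifert fibered or hyperbolic. Here hyperbolic means that $\Int(M)$
has a complete hyperbolic metric of finite volume.
\item Suppose that $\D M$ is incompressible, and that $M$ is not Seifert
fibered, hyperbolic or a closed $\Sol$ manifold. Then $M$ contains a
nonempty $G$-invariant finite family of disjoint incompressible tori,
none of which is boundary-parallel.
\item If $M$ is closed and geometric, or is hyperbolic, then $\Int(M)$
has a complete $G$-invariant metric modelled on the same geometry.
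\end{enumerate}
\end{theorem}

Part (1) is due to Thurston when $\D M\neq\emptyset$
\cite{ThBull,Kapovich} and to Perelman in general \cite{P1,P2,KLnotes}.
Part (2) is the equivariant JSJ decomposition \cite[Theorem 8.6]{MS},
together with (1). Part (3) combines \cite[Theorems E, H and 5.5]{DL}
with the results of \cite{MS}.

We also need the following part of Thurston's hyperbolic Dehn surgery
theorem. See \cite[Chapter 5]{ThNotes} or \cite[Section 4]{NZ}, and
\cite[Section 3]{CS} for the lifting to $\SL(2,\C)$.

\begin{theorem} \label{dehn}
Let $W$ be a hyperbolic manifold as above, with $k\ge 1$ boundary tori.
Choose an essential simple closed curve $\gamma_j$ on the $j$-th torus.
Then the set of vectors $(\tr\rho(\gamma_j))_{j=1}^k$, where $\rho$ runs
over the representations $\pi_1(W)\to\SL(2,\C)$, has nonempty interior
in $\C^k$.
\end{theorem}

Finally, we state Thurston's hyperbolization theorem for Haken orbifolds
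\cite[Chapter 8]{BP}, in the form used in \cite[Section 2.4]{BLP}. It is
not needed until Section \ref{sect6}.

\begin{theorem} \label{haken}
An atoroidal Haken $3$-orbifold is Seifert fibered, or else its interior
has a complete Euclidean or hyperbolic metric, possibly of infinite
volume.
\end{theorem}

\subsection{Representations and finite covers}

\begin{definition}
A representation $\rho:\pi_1(\Or)\to\PSL(2,\C)$ is {\em admissible} if
\begin{itemize}
\item $\rho(\mu_e)$ has order exactly $n_e$ for each edge $e$, and
\item $\rho$ induces a discrete faithful representation of $\pi_1(T)$
for each hyperbolic turnover $T\subset\D\Or$.
\end{itemize}
\end{definition}

\begin{lemma} \label{selberg}
If $\Or$ has an admissible representation $\rho$ then it is very good.
\end{lemma}
\begin{proof}
A nontrivial element of a local group is a rotation about an edge $e$,
so it is conjugate to some $\mu_e^k$ with $0<k<n_e$. Thus $\rho$ is
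injective on each local group. The image of $\rho$ is a finitely
generated linear group over $\C$. By Selberg's lemma \cite{Selberg}, it
has a torsion-free normal subgroup of finite index. The local groups
inject into the finite quotient, so the corresponding regular cover of
$\Or$ is a manifold.
\end{proof}

We recall some classical facts about pairs $A,B\in\SL(2,\C)$; see
\cite{Goldman}. The triple $(\tr A,\tr B,\tr AB)$ can take any value in
$\C^3$. It determines whether the pair is irreducible, and determines an
irreducible pair up to conjugacy. An irreducible pair whose triple is
real is conjugate into $\SU(2)$ or $\SL(2,\R)$.

\begin{lemma} \label{triangle}
Let $\Delta=\langle a,b,c \mid a^p,b^q,c^r,abc\rangle$ be the
fundamental group of a hyperbolic turnover.
\begin{enumerate}
\item Any two discrete faithful representations $\Delta\to\PSL(2,\C)$
are conjugate.
\item Suppose that $A,B,C\in\SL(2,\C)$ satisfy $ABC=1$ and have traces
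$-2\cos\frac{\pi}{p}$, $-2\cos\frac{\pi}{q}$, $-2\cos\frac{\pi}{r}$.
Then they define a discrete faithful representation
$\Delta\to\PSL(2,\C)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In a discrete faithful representation, $a$, $b$ and $ab$ are elliptic,
so their lifts have real traces. The image is neither solvable nor
finite, so it is conjugate to a Fuchsian group. Part (1) now follows
from the rigidity of Fuchsian triangle groups, since
$\Isom(H^2)\subset\PSL(2,\C)$.

For (2), take a triangle in $H^2$ with angles $\pi/p$, $\pi/q$, $\pi/r$.
Identify Minkowski space with the traceless real $2\times 2$ matrices,
with inner product $\frac12\tr(XY)$. The outward unit normals
$X_1,X_2,X_3$ of the sides satisfy $X_i^2=1$. Suitably ordered, they
give matrices $X_1X_2$, $X_2X_3$, $X_3X_1$ which lift the standard
Fuchsian representation, have product $1$, and have the stated traces.
Hence $(A,B,C)$ is conjugate to this triple.
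\end{proof}

\section{Small orbifolds and actions on trees} \label{sect3}

In this section we turn smallness into a fixed point property.

\begin{assumption}
In Sections \ref{sect3} and \ref{sect4}, $\cQ$ is a small $3$-orbifold
with nonempty singular locus $\Sigma$. We put
$\Gamma=\pi_1(|\cQ|-\Sigma)$.
\end{assumption}

Let $N$ be the complement of an open regular neighborhood of $\Sigma$ in
$|\cQ|$, so that $\pi_1(N)=\Gamma$. Then $\D N$ is made up of
\begin{itemize}
\item a pair of pants for each vertex and for each component of $\D\cQ$,
\item an annulus for each edge that is not a circle, and
\item a torus for each circle.
\end{itemize}
The boundary curves of the pants and of the annuli are meridians.

\begin{proposition} \label{fixed}
Let $\Gamma$ act without inversions on a simplicial tree $\cT$. If each
meridian fixes a vertex of $\cT$ then $\Gamma$ fixes a vertex of $\cT$.
\end{proposition}

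Fix such an action. Call a connected open set $U\subset|\cQ|$
{\em elliptic} if the image of $\pi_1(U-\Sigma)$ in $\Gamma$ fixes a
vertex of $\cT$. Call a surface $F$, possibly disconnected or empty,
{\em adapted} if each component of $|\cQ|-F$ is elliptic. We have to
show that the empty surface is adapted.

\subsection{Constructing an adapted surface}

\begin{lemma} \label{adapted}
There is an adapted surface.
\end{lemma}
\begin{proof}
We construct a $\Gamma$-equivariant map $f$ from the universal cover
$\widetilde N$ to $\cT$, starting on the boundary. The fundamental group
of a pair of pants in $\D N$ has generators $a,b$ for which $a$, $b$ and
$ab$ are meridians. Each of these three elements fixes a vertex, so they
fix a common vertex \cite[Section I.6.5]{Serre}. Choose a meridian
circle on each of the tori in $\D N$. We can now map each lift of a pair
of pants, and each lift of a chosen circle, to a single vertex, in an
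equivariant way.

The rest of $\D N$ consists of annuli $S^1\times[0,1]$ whose cores are
meridians. The stabilizer of a lift of such an annulus fixes the two
vertices assigned to its boundary components. Hence it fixes the segment
between them. Map the lift to this segment, linearly in the
$[0,1]$-coordinate. This defines $f$ on $\D\widetilde N$.

As $\cT$ is contractible, $f$ extends equivariantly to $\widetilde N$,
and we can take the extension to be transverse to the midpoints of the
edges of $\cT$. The preimage of the midpoints descends to a compact
two-sided surface-with-boundary $F_0\subset N$, whose boundary curves
are meridians. A lift of a component of $N-F_0$ maps into a component of
the complement of the midpoints. That component contains exactly one
vertex, which is therefore fixed by the stabilizer of the lift.

Cap off $\D F_0$ with disjoint meridian disks to obtain a surface $F$ in
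$\cQ$. Since $|\cQ|-(\Sigma\cup F)$ deformation retracts to $N-F_0$, the
surface $F$ is adapted.
\end{proof}

\subsection{Simplifying an adapted surface}
Let $c(F)$ be the largest number of disjoint essential curves in $F$, no
two of which are parallel in $F-\Sigma$.

\begin{lemma} \label{compress}
If a component of an adapted surface $F$ has a compressing disk then
there is an adapted surface $F'$ with $c(F')<c(F)$.
\end{lemma}
\begin{proof}
Among the compressing disks of components of $F$, choose $D$ so that
$\Int(D)$ meets $F$ transversely, away from $\Sigma$, in the fewest
curves. Suppose that one of these curves is inessential in $F$. An
innermost such curve bounds a discal disk $D_1\subset F$ whose interior
misses $D$, and it bounds a disk $D_2\subset D$. As the sphere
$D_1\cup D_2$ is not bad, the two disks have equally many punctures.
Replacing $D_2$ by a parallel copy of $D_1$ contradicts the choice of
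$D$. Thus all of the curves are essential in $F$. If there were any, one
that is innermost in $D$ would again contradict the choice of $D$. Hence
$D\cap F=\D D$.

Thicken $D$ to $H=D\times[-1,1]$, with $H\cap F=\D D\times[-1,1]$. Form
$F'$ from $F$ by replacing this annulus with $D\times\{\pm1\}$. A family
of disjoint nonparallel essential curves in $F'$ can be isotoped off the
two new disks. Together with $\D D$, it then forms such a family in $F$.
Hence $c(F')<c(F)$.

Each component of $|\cQ|-(F\cup H)$ lies in a component of $|\cQ|-F$, so
it is elliptic. We obtain $|\cQ|-F'$ by attaching $D\times(-1,1)$ to one
of these components, along $\D D\times(-1,1)$. Because $D$ has at most
one puncture, $\pi_1(\D D)\to\pi_1(D-\Sigma)$ is onto. By van Kampen's
theorem, the attachment does not enlarge the image in $\Gamma$. Thus
$F'$ is adapted.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fixed}]
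By Lemma \ref{adapted}, we can choose an adapted surface $F$ for which
$c(F)$ is minimal and which, subject to this, has the fewest components.
Suppose that $F$ has a component $F_1$. By Lemma \ref{compress}, $F_1$
has no compressing disk. Since $\cQ$ is small, $F_1$ cuts off a region
$R$ that is a discal $3$-orbifold or a collar of a boundary component.
In both cases $\pi_1(F_1-\Sigma)\to\pi_1(R-\Sigma)$ is onto.

Delete all components of $F$ that lie in $R$, including $F_1$. This does
not increase $c(F)$. The only new complementary component is $U\cup R$,
where $U$ is the component of $|\cQ|-F$ adjoining $R$ from the outside.
By van Kampen's theorem it has the same image in $\Gamma$ as $U$, so it
is elliptic. This contradicts the choice of $F$. Hence $F$ is empty.
\end{proof}

\section{Meridian traces} \label{sect4}

In this section we prove Theorem \ref{traces}. Let $E$ be the set of
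edges of $\Sigma$, and put
\begin{equation}
\Theta=\left\{(\tr\rho(\mu_e))_{e\in E} \: : \:
\rho\in\operatorname{Hom}(\Gamma,\SL(2,\C))\right\}\subset\C^E.
\end{equation}
We first find an open subset of $\Theta$, and then use Proposition
\ref{fixed} to show that $\Theta=\C^E$.

\subsection{Drilling and doubling} \label{doubling}
Remove small open conical neighborhoods of the vertices from $|\cQ|$, to
obtain a manifold $Y$. Then $L=\Sigma\cap Y$ is a properly embedded
$1$-manifold whose components correspond to $E$ and whose exterior is
$N$. Each component of $S=\D Y$ is a sphere meeting $L$ three times.

Let $(Z,\Lambda)$ be the double of $(Y,L)$ along $S$, or $(Y,L)$ itself
if $S=\emptyset$. Thus $\Lambda$ is a link in the closed manifold $Z$.
Let $W$ be its exterior. Punctures and compressing disks in $Z$ are
understood with respect to $\Lambda$. A ball in $Z$ is {\em trivial} if
it misses $\Lambda$ or meets it in one unknotted arc.

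\begin{lemma} \label{spheres}
\mbox{}
\begin{enumerate}
\item A sphere in $Z$ with at most two punctures bounds a trivial ball.
In particular, no sphere has exactly one puncture.
\item A torus in $Z-\Lambda$ has a compressing disk, possibly punctured.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F$ be the sphere or torus. Suppose first that $F$ misses $S$, so
that we can regard it as a surface in $\Int(Y)\subset|\cQ|$. If $F$ is a
sphere then it bounds a discal $3$-orbifold in $\cQ$. This contains no
vertex, so it is a trivial ball in $\Int(Y)$. If $F$ is a torus then by
smallness it has a compressing disk in $\cQ$, which can be pushed
radially out of the neighborhoods of the vertices.

In general, use an isotopy of $(Z,\Lambda)$ to make $F$ meet $S$
transversely, away from $\Lambda$, in the fewest curves. Each of these
curves bounds a discal disk in $S$. Suppose that one of them is
inessential in $F$. Then there is an innermost discal disk
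$D'\subset F$, which is properly embedded in one copy of $Y$. Let
$D\subset S$ be a discal disk with $\D D=\D D'$. Applying the first
paragraph to a parallel copy of $D\cup D'$, we see that $D\cup D'$
bounds a trivial ball in that copy of $Y$. If the ball contains an arc
of $\Lambda$ then this arc joins $D$ to $D'$. So we can isotope $D'$,
along with any other part of $F$ in the ball, to the other side of $S$.
This reduces the number of curves, which is a contradiction.

Hence each curve of $F\cap S$ is essential in $F$. If there is such a
curve then $F$ is a torus, and an innermost discal disk in $S$ is a
compressing disk for it.
\end{proof}

\begin{lemma} \label{exterior}
The manifold $W$ is irreducible, and is Seifert fibered or hyperbolic.
\end{lemma}
\begin{proof}
Irreducibility follows from Lemma \ref{spheres}(1). By Theorem
\ref{manifolds}(1), it remains to show that an incompressible torus $T$
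in the manifold $W$ is boundary-parallel. Lemma \ref{spheres}(2) gives a
compressing disk $D\subset Z$ for $T$, which must be punctured. Thicken
it to $H=D\times[-1,1]$. Compressing $T$ along $D$ produces a sphere
with two punctures, which bounds a trivial ball $B$.

If $H\subset B$ then $H$ is a regular neighborhood in $B$ of the
unknotted arc $B\cap\Lambda$. The closure of $B-H$ is then a solid torus
in $Z-\Lambda$ bounded by $T$, contradicting incompressibility. Hence
$H\cap B=D\times\{\pm1\}$. Then $T$ bounds the solid torus $B\cup H$,
which meets $\Lambda$ exactly in its core. So $T$ is boundary-parallel
in $W$.
\end{proof}

\subsection{An open set of traces} \label{openset}

\begin{proposition} \label{open}
Either $\Theta$ has nonempty interior or $\cQ$ is a closed Seifert
orbifold.
\end{proposition}
\begin{proof}
Suppose that $W$ is hyperbolic. Apply Theorem \ref{dehn} to the
meridians of $\Lambda$ and restrict the representations to $\pi_1(N)$.
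Distinct components of $L$ lie in distinct components of $\Lambda$, so
$\Theta$ contains a coordinate projection of a nonempty open set, which
is open.

Suppose that $W$ is Seifert fibered and $S\neq\emptyset$. The pairs of
pants $S\cap W$ are incompressible in $W$, since a compression would
give a sphere with one puncture. As they are not annuli, they are also
boundary-incompressible, and are isotopic to a horizontal surface
\cite[Section 1.2]{Hatcher}. Hence they cut $W$ into $I$-bundles. A pair
of pants has odd Euler characteristic, so it is not a double cover. It
follows that $N$ is the product of a pair of pants with an interval.
Then $\Gamma$ is free on two generators $a,b$, and there are three
edges, with meridians $a$, $b$ and $ab$. Thus $\Theta=\C^3$.

Suppose finally that $W$ is Seifert fibered and $S=\emptyset$. Then
$\cQ$ is closed, $\Sigma$ is a link and $W=N$. If no meridian is
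isotopic in $\D N$ to a fiber, then the fibration extends over $|\cQ|$
with the components of $\Sigma$ as fibers, and $\cQ$ is a Seifert
orbifold. Assume instead that the fibers over a boundary circle $C$ of
the base are meridians. Take a properly embedded arc in the base which
has both ends on $C$ and avoids the cone points. The annulus over this
arc caps off to a sphere with two punctures. By Lemma \ref{spheres}(1),
the annulus is boundary-parallel in $N$. Hence every such arc cuts off a
disk without cone points. The base is therefore a disk with at most one
cone point, or an annulus with none. So $N$ is $S^1\times D^2$ or
$I\times T^2$. Both have Seifert fibrations with infinitely many
boundary slopes, and we can choose one for which no meridian is a fiber.
\end{proof}

\subsection{Specialization}

\begin{proposition} \label{onto}
If $\Theta$ has nonempty interior then $\Theta=\C^E$.
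\end{proposition}
\begin{proof}
Take $x\in\C^E$ and an interior point $y$ of $\Theta$. Fix a finite
presentation of $\Gamma$. The conditions that $\rho$ be a representation
in $\SL(2)$ with
\begin{equation} \label{line}
\tr\rho(\mu_e)=x_e+s(y_e-x_e) \qquad \text{for all } e\in E
\end{equation}
form a finite system of polynomial equations $f_i=0$ in the matrix
entries of the generators, with coefficients in $\C[s]$. The system has
a complex solution for each value of $s$ near $1$.

It follows that it has a solution over the algebraic closure of $\C(s)$.
If not, the Nullstellensatz gives an identity $\sum_i g_if_i=1$, where
the polynomials $g_i$ have coefficients in $\C(s)$. Evaluating at a
value of $s$ near $1$ that is not a pole of these coefficients gives a
contradiction.

The solution lies in a finite extension of $\C(s)$. By Puiseux's
theorem, this extension embeds in $K=\C((z))$, with $s=z^m$ for some
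$m\ge 1$. We thus have a representation $\rho:\Gamma\to\SL(2,K)$
satisfying (\ref{line}).

The group $\SL(2,K)$ acts without inversions on a tree whose vertex
stabilizers are the $\GL(2,K)$-conjugates of $\SL(2,\C[[z]])$
\cite[Section II.1]{Serre}. An element with trace $t\in\C[[z]]$ fixes a
vertex, because it is $\pm1$ or is $\GL(2,K)$-conjugate to
$\left(\begin{smallmatrix}0&-1\\1&t\end{smallmatrix}\right)$. By
(\ref{line}), this applies to each $\rho(\mu_e)$. Proposition
\ref{fixed} now shows that after a conjugation, $\rho$ takes values in
$\SL(2,\C[[z]])$. Putting $z=0$, we obtain a representation in
$\SL(2,\C)$ whose meridian traces are $x$.
\end{proof}

\begin{corollary} \label{small}
A small orbifold is a closed Seifert orbifold or has an admissible
representation.
\end{corollary}
\begin{proof}
If the singular locus is empty then so is the boundary, and the trivial
representation is admissible. Otherwise, apply Propositions \ref{open}
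and \ref{onto} with $x_e=-2\cos(\pi/n_e)$. The eigenvalues of
$\rho(\mu_e)$ are $-e^{\pm i\pi/n_e}$, so its image in $\PSL(2,\C)$ has
order $n_e$. In particular, $\rho$ induces a representation of the
orbifold fundamental group in $\PSL(2,\C)$. The condition on the
boundary turnovers holds by Lemma \ref{triangle}(2).
\end{proof}

Theorem \ref{traces} follows from Propositions \ref{open} and
\ref{onto}, Corollary \ref{small} and Lemma \ref{selberg}.

\begin{remark}
Of the results in Subsection \ref{quoted}, the proof of Theorem
\ref{traces} uses only Thurston's theorems about manifolds with nonempty
toral boundary. It does not depend on Ricci flow.
\end{remark}

\section{Very good orbifolds} \label{sect5}

In this section we restate Theorem \ref{manifolds} in terms of quotient
orbifolds. The argument is standard.

\begin{proposition} \label{verygood}
Let $\cP$ be an irreducible atoroidal $3$-orbifold whose boundary
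components, if any, are Euclidean and incompressible. If $\cP$ is very
good then it is geometric.
\end{proposition}
\begin{proof}
Write $\cP=M//G$, with $M$ a connected manifold and $G$ finite. By
Theorem \ref{loop}, $M$ is irreducible and $\D M$ consists of
incompressible tori.

Suppose that $M$ contains a $G$-invariant family of tori as in Theorem
\ref{manifolds}(2). After replacing the family by the boundary of an
invariant tubular neighborhood, we can assume that no element of $G$
exchanges the two sides of a torus. A torus $T$ in the family then
covers a Euclidean surface $F$ in $\cP$. An essential curve in $F$ has
infinite order in $\pi_1(F)$, so a compressing disk for $F$ would lift
to one for $T$. Hence $F$ is incompressible, and so it is
boundary-parallel. Lifting the product region shows that $T$ is
boundary-parallel, which is a contradiction.

Thus $M$ is Seifert fibered, hyperbolic or a closed $\Sol$ manifold.
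Theorem \ref{manifolds}(3) finishes the proof unless $M$ is Seifert
fibered with nonempty boundary.

In that case, we pass to a further finite cover, still regular over
$\cP$, so that $M=B\times S^1$ for a compact orientable
surface-with-boundary $B$ with $\chi(B)\le 0$. The group $G\times\Z_2$
acts on the double $DM$, which is modelled on $\R^3$ or $H^2\times\R$.
Theorem \ref{manifolds}(3) gives an invariant metric of that type on
$DM$. It is nonpositively curved, and $\D M$ is totally geodesic because
it is the fixed set of the reflection. Let $\widehat M$ be the cover of
$DM$ corresponding to $\pi_1(M)$. The action of $G$ on
$M\subset\widehat M$ extends to an isometric action on $\widehat M$. The
normal exponential map of $\D M$ identifies $\widehat M$ equivariantly
with $M\cup(\D M\times[0,\infty))$. Hence the interior of $\cP$ is
diffeomorphic to the complete geometric orbifold $\widehat M//G$.
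\end{proof}

\section{Gluing along turnovers and proof of Theorem \ref{main}}
\label{sect6}

In this section we assemble the pieces. As in \cite[Section 2.4]{BLP},
the rigidity of turnovers makes the gluing automatic, although we glue
representations instead of hyperbolic structures.

\begin{proposition} \label{atoroidal}
Let $\cP$ be an irreducible atoroidal $3$-orbifold whose boundary
components, if any, are Euclidean and incompressible. Then $\cP$ is
geometric.
\end{proposition}
\begin{proof}
Split $\cP$ along a family of hyperbolic turnovers as in Theorem
\ref{split}(3).

Suppose first that the family is empty. If $\cP$ is Haken then it is
geometric by Theorem \ref{haken}. If $\cP$ is small then by Theorem
\ref{traces}, it is Seifert fibered or very good. In either case it is
geometric, using Proposition \ref{verygood} in the latter case.

Now suppose that the family is nonempty. Then each piece $\cQ$ has a
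hyperbolic turnover in its boundary, so it is not Seifert fibered. We
claim that $\cQ$ has an admissible representation. If $\cQ$ is small
then this is Corollary \ref{small}. If $\cQ$ is Haken then by Theorem
\ref{haken}, its interior has a complete Euclidean or hyperbolic metric.
In particular $\cQ$ is covered by a manifold, so by Theorem \ref{loop}
its hyperbolic boundary turnovers are $\pi_1$-injective. Hence
$\pi_1(\cQ)$ is not virtually abelian, and the metric is hyperbolic. Its
holonomy representation is admissible. This proves the claim.

Regard these representations as flat principal $\PSL(2,\C)$-bundles over
the regular parts of the pieces. By Lemma \ref{triangle}(1), the two
flat bundles induced on the regular part of each splitting turnover are
isomorphic. Gluing by such isomorphisms gives a flat bundle over the
regular part of $\cP$, whose holonomy around each meridian $\mu_e$ has
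order $n_e$. This is an admissible representation of $\pi_1(\cP)$. By
Lemma \ref{selberg} and Proposition \ref{verygood}, $\cP$ is geometric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{split}(1), the given orbifold is obtained by
$0$-surgeries from a closed, possibly disconnected, irreducible orbifold
$\Or'$. By Theorem \ref{split}(2), each component of $\Or'$ splits along
incompressible Euclidean surfaces into irreducible atoroidal pieces. The
boundary components of these pieces are Euclidean and incompressible, so
the pieces are geometric by Proposition \ref{atoroidal}.
\end{proof}

\begin{remark}
Proposition \ref{fixed} fails for orbifolds that are not small, since an
essential surface gives an action on a tree in which the meridians fix
vertices. Such actions do arise from curves of characters; see
\cite{PP} for the case of Conway spheres. This is why Theorem
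\ref{haken} is needed above.
\end{remark}

\end{document}
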